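\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Testing group laws on large subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a group word in $n$ variables. We show that a finite group in which any $n$ subsets of prescribed sizes contain a solution of $w=1$ either satisfies the law $w$ or has bounded order. This settles, for every word, the problem that B.~H.~Neumann raised for the commutator. We also answer the corresponding question of Longobardi, Maj and Rhemtulla on infinite subsets, for every word, in a class that contains all locally finite, all locally soluble and all linear groups.
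\end{abstract}

\maketitle

\section*{Introduction}
\noindent Throughout, $w$ is a nontrivial reduced word of length $\ell$ in the free group on $x_1,\dots,x_n$, and logarithms are to base $2$. Suppose that a group $G$ has the following property: whenever $X_1,\dots,X_n\subset G$ are large, there are $g_i\in X_i$ with $w(g_1,\dots,g_n)=1$. Must $w$ then be a law of $G$, unless $G$ itself is small? Questions of this kind go back to B.~H.~Neumann's solution of a problem of Erd\H{o}s on sets of pairwise noncommuting elements, see \cite{Neu1}. They come in two forms, depending on the meaning of ``large''.

In the first form, $G$ is finite and the $X_i$ have prescribed sizes. Neumann posed this problem for the commutator in \cite{Neu2}, and Abdollahi, Azad, Mohammadi Hassanabadi and Zarrin bounded the order of the nonabelian exceptions in \cite{AAMZ}. Lucchini brought the K\H{o}v\'ari--S\'os--Tur\'an theorem into the subject, see \cite{Luc1}. In \cite{Luc2} he obtained a bound for every word in two variables that has a \emph{probability gap}. This means that, for some $\delta>0$, the word fails on a proportion at least $\delta$ of all tuples in every finite group in which it is not a law. Such gaps, about which Dixon asked in \cite{Dix}, have been established only for special words, see for instance \cite{DJMN}.

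We solve the problem for all words without assuming a gap. If $|X_1|=\dots=|X_{n-1}|=m$ and $|X_n|=M$ are the prescribed sizes, then every exception satisfies
\[
|G|\leq (2^kM)^{Ck},\qquad\text{where } k=m^{n-1}
\]
and $C$ depends only on $w$, see Theorem~\ref{thm:finite}. For fixed $m$ this is polynomial in $M$, whereas a probability gap would give a linear bound. Our substitute for the gap is a local one. There is a subgroup $N$, whose order is at least a fixed power of $|G|$, such that $w$ fails frequently on some product of cosets of $N$, see Proposition~\ref{prop:local gap}.

In the second form, $G$ and the $X_i$ are infinite. The groups with the above property then form the class $V(w^*)$. Longobardi, Maj and Rhemtulla asked in \cite{LMR} whether its infinite members lie in the variety $V(w)$, see also \cite[Problem 15.1]{Kou}. The comment in \cite{Kou} anticipates counterexamples among arbitrary groups, and research has concentrated on particular words and on the classical families of groups. Endimioni proved in \cite{End} that the answer is positive for locally nilpotent groups and for finitely generated residually finite groups. For locally finite and locally soluble groups, the results of \cite{End} and \cite{Abd} require additional hypotheses on $w$.

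We remove these hypotheses. The answer is positive for every word and every group whose finitely generated subgroups are residually virtually soluble, see Theorem~\ref{thm:infinite}. The main point is that a single tuple on which $w$ fails can be thickened to a product of infinite sets as soon as it normalises an infinite FC-group, see Proposition~\ref{prop:FC}. Most of the work goes into finding such a subgroup when $G$ is locally finite. We do not treat arbitrary infinite groups, and both main theorems depend on the classification of finite simple groups.

Section~\ref{sec:background} collects the results from the literature that we need. In Section~\ref{sec:boxes} we introduce boxes of non-solutions and describe how the value of $w$ changes under perturbations. Finite groups are dealt with in Section~\ref{sec:finite}, and infinite groups in Section~\ref{sec:infinite}.

\section{Background}\label{sec:background}
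\noindent We state the external results in the form in which they will be used, and derive two standard consequences.

\subsection{Finite groups}
The first result is due to Dixon, Pyber, Seress and Shalev \cite{DPSS}. A stronger statement, for any number of variables, is proved in \cite{LS}.

\begin{theorem}\label{thm:simple}
There is $s=s(w)$ such that, in every nonabelian finite simple group $S$ with $|S|>s$, at least half of the tuples $\bg\in S^n$ satisfy $w(\bg)\neq1$.
\end{theorem}

\noindent We fix such an $s$ and call a finite group \emph{restricted} if all its nonabelian composition factors have order at most $s$. The following bounds are due to Babai, Cameron and P\'alfy \cite{BCP}.

\begin{theorem}\label{thm:BCP}
There is $\beta=\beta(s)>0$ such that a restricted permutation group of degree $r$ has order at most $2^{\beta r}$, and order at most $r^\beta$ if it is primitive.
\end{theorem}

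\noindent We write $\Fit(G)$ for the Fitting subgroup of $G$, $E(G)$ for the product of its components, and $F^*(G)=\Fit(G)E(G)$. Distinct components commute, and $F^*(G)$ contains its centraliser, see \cite[Section 31]{Asc}.

\begin{lemma}\label{lem:Fstar}
If $G$ is restricted, then $|G|\leq|F^*(G)|^{1+\beta}$.
\end{lemma}
\begin{proof}
Let $X$ be a chief factor of $G$ and put $\bar G=G/C_G(X)$. If $X$ is abelian, then $X\rtimes\bar G$ is a restricted primitive group of degree $|X|$. If $X$ is nonabelian, then it can be identified with the unique minimal normal subgroup of $\bar G$. It is not contained in the Frattini subgroup, and a maximal subgroup not containing it yields a faithful primitive action of degree at most $|X|$. In both cases $|\bar G|\leq|X|^\beta$.

Now let $1=Y_0<\dots<Y_r=F^*(G)$ be part of a chief series of $G$, and set $D=\bigcap_jC_G(Y_j/Y_{j-1})$. Then $[G:D]\leq|F^*(G)|^\beta$. The group $D/C_D(Y_r)$ stabilises a normal series of $Y_r$, so it is nilpotent. Moreover, $C_D(Y_r)\leq D\cap Y_r$, and $D\cap Y_r$ lies in the $r$-th term of the upper central series of $D$. Hence $D$ is nilpotent, and $D\leq\Fit(G)$.
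\end{proof}

\noindent The \emph{nonsoluble length} of a finite group is the least number of nonsoluble factors in a normal series each of whose factors is soluble or a direct product of nonabelian simple groups. Fumagalli, Leinen and Puglisi \cite{FLP} proved the following, which is the case $p=2$ of a problem of Khukhro and Shumyatsky.

\begin{theorem}\label{thm:FLP}
For every nontrivial word $u$ there is a bound on the nonsoluble length of the finite groups whose Sylow $2$-subgroups satisfy the law $u$.
\end{theorem}

\subsection{Infinite groups}
An \emph{FC-group} is a group with finite conjugacy classes. In such a group, the centraliser of a finitely generated subgroup has finite index.

\begin{lemma}\label{lem:elementary}
Let $H$ be a group and $K$ a finite normal subgroup of $H$.
\begin{enumerate}
\item[(a)] If $H/K$ is an FC-group, or virtually soluble, then so is $H$.
\item[(b)] If $H$ is infinite and virtually soluble, then it has an infinite characteristic FC-subgroup.
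\end{enumerate}
\end{lemma}
\begin{proof}
The first part of (a) is immediate. For the second, $C_H(K)$ has finite index in $H$ and is a central extension of a subgroup of $H/K$. For (b), the soluble radical of $H$ is soluble and infinite. The last infinite term of its derived series has finite derived subgroup, so it is an FC-group.
\end{proof}

\noindent A group is \emph{linear of degree $d$} if it embeds in $\GL_d$ over some field. We need a theorem of Platonov, see \cite[Chapter 10]{Weh}, and a theorem of Za\u{\i}tsev \cite{Zai}.

\begin{theorem}\label{thm:Platonov}
A linear group that satisfies a nontrivial law is virtually soluble.
\end{theorem}

\begin{theorem}\label{thm:Zaitsev}
Let a finite group $F$ act by automorphisms on an infinite group $L$ that is locally finite and locally soluble. Then $L$ has an infinite $F$-invariant abelian subgroup.
\end{theorem}

\noindent The usual formulation of Theorem~\ref{thm:Zaitsev} provides an $F$-invariant abelian subgroup that is not a Chernikov group, assuming that $L$ is not one. If $L$ is a Chernikov group, one takes its finite residual.

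\section{Boxes of non-solutions}\label{sec:boxes}
\noindent Both problems ask for large product sets on which $w$ never takes the value $1$.

\begin{definition}\label{def:box}
A tuple $\bg\in G^n$ is a \emph{non-solution} if $w(\bg)\neq1$. A \emph{box} in $G$ is a set $X_1\times\dots\times X_n$ of non-solutions. Its \emph{shape} is $(|X_1|,\dots,|X_n|)$, and it is an \emph{infinite box} if every $X_i$ is infinite.
\end{definition}

\begin{remark}\label{rem:sections}
A group lies in $V(w^*)$ if and only if it has no infinite box. If a section of $G$ has a box, then $G$ has a box of the same shape, obtained by choosing a preimage of each element.
\end{remark}

\noindent Dense sets of tuples contain large product sets. This is the argument of K\H{o}v\'ari, S\'os and Tur\'an as extended to hypergraphs by Erd\H{o}s \cite{Erd}.

\begin{lemma}\label{lem:density}
Let $Z_1,\dots,Z_n$ be sets of size $q$, and let $B\subset Z_1\times\dots\times Z_n$ have at least $\rho q^n$ elements. Let $m,M\geq1$ and $k=m^{n-1}$. If
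\[
\rho^kq\geq\max\{(n-1)m^2,2M\},
\]
then $B$ contains a product of sets of sizes $m,\dots,m,M$.
\end{lemma}
\begin{proof}
Draw $m$ points from each of $Z_1,\dots,Z_j$ and one point from each of the other sets, uniformly and independently. Let $p_j$ be the probability that all resulting tuples lie in $B$. Then $p_0\geq\rho$. Conditioning on the draws outside $Z_{j+1}$ and applying Jensen's inequality gives $p_{j+1}\geq p_j^m$, so $p_{n-1}\geq\rho^k$. For $j=n-1$, a point is drawn twice from the same set with probability at most $(n-1)m^2/(2q)\leq\rho^k/2$. Hence there are draws from $Z_1,\dots,Z_{n-1}$, without repetitions, for which at least $\rho^kq/2\geq M$ points of $Z_n$ lead only to tuples in $B$.
\end{proof}

\noindent Write $w=x_{i_1}^{\sigma_1}\cdots x_{i_\ell}^{\sigma_\ell}$ with $\sigma_j=\pm1$. Let $\bg$ be a non-solution that \emph{normalises} a subgroup $N$, in the sense that each of its entries does. Tuples are multiplied entrywise. For $\ba\in N^n$, we move all occurrences of the $a_i$ in $w(\bg\ba)$ to the right and get
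\begin{equation}\label{eq:perturbation}
w(\bg\ba)=w(\bg)\,v(\ba),\qquad v(\ba)=\alpha_1(a_{i_1})^{\sigma_1}\cdots\alpha_\ell(a_{i_\ell})^{\sigma_\ell}.
\end{equation}
Here the $\alpha_j$ are automorphisms of $N$ that do not depend on $\ba$. We put $c=w(\bg)^{-1}$. Thus $c\neq1$, $v(1,\dots,1)=1$, and $\bg\ba$ is a non-solution if and only if $v(\ba)\neq c$. This notation will be used whenever $\bg$ and $N$ are given.

\begin{definition}\label{def:independent}
Two elements $a,b\in N$ are \emph{separated} if $\alpha_j(a)$ commutes with $\alpha_{j'}(b)$ for all $j,j'$.
\end{definition}

\begin{lemma}\label{lem:separated}
The elements separated from a given $b\in N$ form a subgroup, which has finite index if $N$ is an FC-group. If every entry of $\ba$ is separated from every entry of $\bb$, then $v(\ba\bb)=v(\ba)v(\bb)$.
\end{lemma}
\begin{proof}
The set in question is $\bigcap_{j,j'}\alpha_j^{-1}\bigl(C_N(\alpha_{j'}(b))\bigr)$. For the second claim, expand $v(\ba\bb)$ using \eqref{eq:perturbation}. Every factor coming from $\ba$ commutes with every factor coming from $\bb$.
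\end{proof}

\section{Boxes in finite groups}\label{sec:finite}
\noindent All groups in this section are finite. We estimate how often a non-solution survives a random perturbation, first for nilpotent subgroups and then for products of components. The first proof uses Higman's device of deleting variables, compare \cite[Chapter 3]{HN}.

\begin{lemma}\label{lem:nilpotent}
Let $\bg$ be a non-solution that normalises a nilpotent subgroup $N$ of class at most $\kappa$. Then $\bg\ba$ is a non-solution for a proportion at least $2^{-\kappa-1}$ of all $\ba\in N^n$.
\end{lemma}
\begin{proof}
Put $r=\kappa+1$ and let $\ba_1,\dots,\ba_r\in N^n$. For $J\subset\{1,\dots,r\}$, let $\ba_J$ be the product of the $\ba_t$ with $t\in J$, taken in increasing order. We claim that $v(\ba_J)\neq c$ for some $J\neq\emptyset$.

In the free group $\Gamma$ on letters $y_{t,j}$, where $1\leq t\leq r$ and $1\leq j\leq\ell$, consider
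\[
u_0=\prod_{j=1}^\ell(y_{1,j}\cdots y_{r,j})^{\sigma_j}.
\]
Let $\pi_t$ be the endomorphism of $\Gamma$ that deletes $y_{t,1},\dots,y_{t,\ell}$ and fixes the other letters. Define $u_t=u_{t-1}\pi_t(u_{t-1})^{-1}$. As the $\pi_t$ are commuting idempotents, induction shows that $u_t$ is killed by each of $\pi_1,\dots,\pi_t$. Every nonconstant monomial in the Magnus expansion of $u_r$ therefore involves, for each $t$, a letter with first index $t$. Its degree is at least $r$, so $u_r\in\gamma_r(\Gamma)$ by Magnus' theorem.

Now map $y_{t,j}$ to the image under $\alpha_j$ of the $i_j$-th entry of $\ba_t$. Since $\gamma_r(N)=1$, the word $u_r$ is mapped to $1$. By construction, its image is also the product, in some order, of the elements $v(\ba_J)^{(-1)^{r-|J|}}$, with each $J$ occurring once. The exponents sum to zero, and $v(\ba_\emptyset)=1$. If $v(\ba_J)=c$ for all $J\neq\emptyset$, this product would be $c^{\pm1}\neq1$. This proves the claim.

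Finally, choose the $\ba_t$ uniformly and independently. Each $\ba_J$ with $J\neq\emptyset$ is then uniform in $N^n$, and the union bound gives $1\leq(2^r-1)\Pr(v(\ba)\neq c)$.
\end{proof}

\begin{lemma}\label{lem:components}
Let $\bg\in G^n$ be a non-solution, and suppose that all components of $G$ have order at most $b$, where $b\geq2$. Then there is $N\leq E(G)$ with $|N|\geq|E(G)|^{1/(\ell^2\log b)}$ such that $\bg\ba$ is a non-solution for a proportion at least $b^{-n}$ of all $\ba\in N^n$.
\end{lemma}
\begin{proof}
We use \eqref{eq:perturbation} for the normal subgroup $E(G)$. The $\alpha_j$ permute the components $E_1,\dots,E_r$. Join distinct indices $t,t'$ by an edge if $\alpha_j(E_t)=\alpha_{j'}(E_{t'})$ for some $j,j'$. All degrees in this graph are less than $\ell^2$, so there is a set $T$ of at least $r/\ell^2$ indices that spans no edge. Put $N=\prod_{t\in T}E_t$. Since $|N|\geq2^{|T|}$ and $|E(G)|\leq b^r$, the group $N$ has the required size.

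Multiplication is a surjective homomorphism from the direct product of the $E_t^n$, $t\in T$, onto $N^n$. So $\ba=\prod_{t\in T}\ba_t$ is uniform in $N^n$ if the $\ba_t\in E_t^n$ are uniform and independent. Elements of distinct $E_t$ with $t\in T$ are separated, and Lemma~\ref{lem:separated} gives $v(\ba)=\prod_{t\in T}v(\ba_t)$.

If $v$ is identically $1$ on $E_t^n$ for each $t\in T$, then $v(\ba)=1\neq c$ for all $\ba\in N^n$. Otherwise $v$ takes at least two values on $E_t^n$ for some $t\in T$. Whatever the other factors are, at least one of the at most $b^n$ choices of $\ba_t$ then gives $v(\ba)\neq c$.
\end{proof}

\noindent We can now establish the local gap.

\begin{proposition}\label{prop:local gap}
There is $\delta=\delta(w)\in(0,1)$ with the following property. Let $0<\eps\leq1$, and let $G$ be a finite group in which $w$ is not a law. Then there are $N\leq G$ and $\bg\in G^n$ such that $|N|\geq|G|^{\delta\eps}$ and $\bg\ba$ is a non-solution for a proportion at least $\delta|N|^{-\eps}$ of all $\ba\in N^n$.
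\end{proposition}
\begin{proof}
Since Schur multipliers are finite, there is a bound $b\geq2$ for the orders of the restricted quasisimple groups. We take
\[
\delta=\min\Bigl\{b^{-n},\ \frac1{4(1+\beta)\ell^2\log b}\Bigr\}\leq\frac14.
\]

Suppose first that $G$ is not restricted. Let $K$ be minimal among the normal subgroups with restricted quotient, and let $X=K/K_0$ be a chief factor of $G$. By minimality, $X\cong S^r$ for a nonabelian simple group $S$ with $|S|>s$. Put $N=KC_G(X)$. Then $N/C_G(X)\cong X$, so $N$ maps onto $S$, and at least half of the tuples in $N^n$ are non-solutions by Theorem~\ref{thm:simple}. The group $G/N$ embeds in $\Out(S)\wr\Sym(r)$. Its image in $\Sym(r)$ is a quotient of $G/K$, hence restricted. We have $|\Out(S)|\leq|S|$ because $S$ is generated by two elements. Theorem~\ref{thm:BCP} now gives
\[
[G:N]\leq|S|^r2^{\beta r}\leq|X|^{1+\beta}\leq|N|^{1+\beta}.
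\]
Thus $|N|\geq|G|^{1/(2+\beta)}$, and we may take $\bg=(1,\dots,1)$.

Now let $G$ be restricted, and let $\bg$ be any non-solution. By Lemma~\ref{lem:Fstar}, one of $E(G)$ and $\Fit(G)$ has order at least $|G|^{1/(2+2\beta)}$. If $E(G)$ does, we apply Lemma~\ref{lem:components}. Otherwise let $P=\Fit(G)$ have class $\kappa$. If $2^\kappa\leq|P|^\eps$, we take $N=P$, and Lemma~\ref{lem:nilpotent} gives a proportion at least $\frac12|N|^{-\eps}$. If $2^\kappa>|P|^\eps$, we take $N=\gamma_{\lfloor\kappa/2\rfloor+1}(P)$. This is an abelian normal subgroup of $G$ with
\[
|N|\geq2^{\kappa/2}>|P|^{\eps/2}\geq|G|^{\delta\eps},
\]
and Lemma~\ref{lem:nilpotent} gives a proportion at least $\frac14$.
\end{proof}

\begin{theorem}\label{thm:finite}
There is $C=C(w)$ with the following property. Let $m,M\geq1$ be integers and put $k=m^{n-1}$. Let $G$ be a finite group in which $w=1$ has a solution in $X_1\times\dots\times X_n$ whenever $|X_1|=\dots=|X_{n-1}|=m$ and $|X_n|=M$. Then $w$ is a law of $G$, or $|G|\leq(2^kM)^{Ck}$.
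\end{theorem}
\begin{proof}
Suppose that $w$ is not a law, and apply Proposition~\ref{prop:local gap} with $\eps=1/(2k)$. The non-solutions in $g_1N\times\dots\times g_nN$ have density at least $\rho=\delta|N|^{-1/(2k)}$. As $G$ has no box of shape $(m,\dots,m,M)$, Lemma~\ref{lem:density} yields
\[
\delta^k|N|^{1/2}=\rho^k|N|<\max\{(n-1)m^2,2M\}\leq2n\,4^kM.
\]
Hence $\log|N|\leq C'(k+\log M)$ with $C'$ depending only on $w$. Since $\log|G|\leq2k\delta^{-1}\log|N|$, we can take $C=2C'/\delta$.
\end{proof}

\begin{example}\label{ex:finite}
Fix $e,m\geq1$. Applied to $(x_1x_2)^e$, Theorem~\ref{thm:finite} provides $\theta>0$ with the following property. Every sufficiently large finite group $G$ whose exponent does not divide $e$ has subsets $X,Y$ with $|X|=m$ and $|Y|\geq|G|^\theta$ such that no element of $XY$ has order dividing $e$. In the same way, the theorem covers all Engel words.
\end{example}

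\section{Boxes in infinite groups}\label{sec:infinite}
\noindent Arbitrarily large finite boxes need not fit together to an infinite one, so Theorem~\ref{thm:finite} does not suffice even for locally finite groups. We first describe two sources of infinite boxes. Then we show that one of them is always available in a locally finite group.

\subsection{FC-subgroups and linear sections}

\begin{proposition}\label{prop:FC}
If a non-solution $\bg\in G^n$ normalises an infinite FC-subgroup $N$, then $G$ has an infinite box.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:separated}, the elements separated from each of finitely many given elements form a subgroup of finite index in $N$. So we can choose an infinite set of pairwise separated elements. Split it into infinite sets $A_1,\dots,A_n$ and put $B_i=\langle A_i\rangle$. For $i\neq i'$, every element of $B_i$ is separated from every element of $B_{i'}$. Let $v_i(a)$ be the value of $v$ on the tuple with $a$ in position $i$ and $1$ elsewhere. Lemma~\ref{lem:separated} gives
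\begin{equation}\label{eq:split}
v(b_1,\dots,b_n)=v_1(b_1)\cdots v_n(b_n)\qquad\text{for all }b_i\in B_i.
\end{equation}

Let $I$ be the set of indices $i$ for which $v_i(B_i)$ is infinite. If $i\notin I$, then $v_i$ takes a constant value $z$ on infinitely many distinct elements $a_1,a_2,\dots$ of $A_i$. As $v_i(a_1\cdots a_t)=z^t$ for all $t$, the element $z$ has finite order $e$. Hence $v_i$ is identically $1$ on the infinite set
\[
Y_i=\{a_1\cdots a_{e-1}a_t\mid t\geq e\}\subset B_i.
\]

For $i\in I$ we construct $Y_i\subset B_i$ by starting with empty sets and adding one element at a time, cycling through $I$. We maintain the condition
\begin{equation}\label{eq:avoid}
\prod_{i\in I}v_i(y_i)\neq c\qquad\text{for all }(y_i)\in\prod_{i\in I}Y_i.
\end{equation}
It holds at the start, also for $I=\emptyset$, since $c\neq1$. When a new element $y$ is added to $Y_i$, the condition excludes only finitely many values of $v_i(y)$. As $v_i(B_i)$ is infinite, the construction can always be continued. In the limit all $Y_i$ are infinite, and $g_1Y_1\times\dots\times g_nY_n$ is a box by \eqref{eq:split} and \eqref{eq:avoid}.
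\end{proof}

\begin{example}\label{ex:A5}
Abelian subgroups would not be enough for our purposes. Let $G$ be the locally finite group of eventually constant sequences in $A_5$, and let $F\cong A_5$ consist of the constant sequences. A subgroup normalised by $F$ projects onto a normal subgroup of $A_5$ in each coordinate, so it is trivial if it is abelian. But $F$ does normalise the infinite FC-group of finitely supported sequences.
\end{example}

\begin{proposition}\label{prop:linear}
If $G$ has a linear section that is not virtually soluble, then $G$ has an infinite box.
\end{proposition}
\begin{proof}
Intersect the section with the identity component of its Zariski closure. This gives a subgroup $H$ of finite index that is irreducible in the Zariski topology. It is not virtually soluble, so it is infinite and contains a non-solution by Theorem~\ref{thm:Platonov}. By Remark~\ref{rem:sections}, it suffices to find an infinite box in $H$.

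Call a partial tuple $(y_i)_{i\in J}$, where $J\subset\{1,\dots,n\}$, \emph{extendable} if it can be completed to a non-solution in $H^n$. The empty tuple is extendable. Suppose that $Y_1,\dots,Y_n\subset H$ are finite and that all partial tuples with $y_i\in Y_i$ are extendable. Fix an index $i_0$. For each of these partial tuples with $i_0\notin J$, consider the set of $h\in H$ whose insertion in position $i_0$ destroys extendability. This set is Zariski closed, being an intersection of solution sets of equations, and it is proper. Finitely many proper closed subsets and the finite set $Y_{i_0}$ cannot cover $H$. So $Y_{i_0}$ can be enlarged with all partial tuples remaining extendable. Cycling through the indices produces an infinite box.
\end{proof}

\subsection{Locally finite groups and the general case}
A locally finite group without infinite boxes is not known at the outset to satisfy any law. Its $2$-subgroups are easier to control.

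\begin{lemma}\label{lem:2-subgroups}
If a locally finite group $G$ has no infinite box, then its finite $2$-subgroups satisfy a common nontrivial law.
\end{lemma}
\begin{proof}
If these subgroups have bounded order, a suitable power of $x_1$ will do. Otherwise let $P$ be a finite $2$-subgroup, and choose another one, $Q$, with $|Q|>|P|$. Then $P$ is properly contained in a Sylow $2$-subgroup of the finite group $\langle P,Q\rangle$. Repeating this step embeds $P$ in an infinite locally finite $2$-subgroup. By Theorem~\ref{thm:Zaitsev}, $P$ normalises an infinite abelian subgroup, so $w$ is a law of $P$ by Proposition~\ref{prop:FC}.
\end{proof}

\noindent The next two proofs use ultraproducts of representations, as in Mal'cev's local theorem for linear groups, see \cite[Chapter 2]{Weh}. An ultrafilter on a directed set is always assumed to contain all sets of the form $\{y\mid y\geq x\}$.

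\begin{lemma}\label{lem:series}
Let $G$ be a locally finite group whose finite $2$-subgroups satisfy a common nontrivial law. Then there are $d\geq1$ and a finite series of normal subgroups from $1$ to $G$ each of whose factors is locally soluble or residually linear of degree $d$.
\end{lemma}
\begin{proof}
Free groups are residually finite $2$-groups, so some finite $2$-group violates the law. It is not a section of any finite subgroup of $G$. Alternating groups of large degree and classical groups of large rank involve any given finite group. By the classification, the nonabelian composition factors of the finite subgroups of $G$ therefore have bounded order or are of Lie type of bounded rank. So they are all linear of some fixed degree $d$.

By Theorem~\ref{thm:FLP}, there is $\lambda$ such that every finite $H\leq G$ has a series of normal subgroups
\[
1=H_0\leq H_1\leq\dots\leq H_{2\lambda+1}=H
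\]
in which $H_j/H_{j-1}$ is soluble for odd $j$, and a possibly empty direct product of nonabelian simple groups for even $j$. Fix such series and an ultrafilter on the directed set of finite subgroups. Let $G_j$ consist of the elements that lie in $H_j$ for almost all $H$. These are normal subgroups of $G$, with $G_0=1$ and $G_{2\lambda+1}=G$.

If $A\leq G_j$ is finite, then $A\leq H_j$ and $A\cap H_{j-1}=A\cap G_{j-1}$ for almost all $H$. So the image of $A$ in $G_j/G_{j-1}$ embeds in some $H_j/H_{j-1}$. In particular, $G_j/G_{j-1}$ is locally soluble for odd $j$.

Let $j$ be even and $g\in G_j\setminus G_{j-1}$. For almost all $H$, projection onto a suitable simple factor gives a representation of $H_j$ of degree $d$ that kills $H_{j-1}$ but not $g$. The ultraproduct of these is a representation of $G_j$ of degree $d$, over an ultraproduct of fields, that kills $G_{j-1}$ but not $g$.
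\end{proof}

\begin{lemma}\label{lem:residually linear}
Let $L$ be an infinite locally finite group that is residually linear of degree $d$, and suppose that all its linear sections are virtually soluble. If a finite group $F$ acts on $L$ by automorphisms, then $L$ has an infinite $F$-invariant FC-subgroup.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:elementary}~(b), we may assume that no infinite $F$-invariant subgroup of $L$ is virtually soluble. Let $V$ be an infinite $F$-invariant subgroup, and call a subgroup \emph{admissible} if it is $F$-invariant and normal in $V$. We claim that there are admissible subgroups $U$ and $W$ with $U\neq1$, $W$ infinite and $U\cap W=1$.

For a representation $\rho$ of $V$ of degree $d$, put $K(\rho)=\bigcap_{f\in F}f(\ker\rho)$. This subgroup is admissible. The quotient $V/K(\rho)$ embeds in a finite power of $\rho(V)$, so it is virtually soluble. The same holds for the quotient by any finite intersection of subgroups $K(\rho)$. By Lemma~\ref{lem:elementary}~(a), all such intersections are infinite.

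If there is a finite admissible $U\neq1$, we choose for each $u\in U\setminus\{1\}$ a representation $\rho_u$ with $\rho_u(u)\neq1$ and take $W=\bigcap_uK(\rho_u)$. So assume that all nontrivial admissible subgroups are infinite, and that the claim fails. Then any finitely many of them intersect nontrivially. Given a finite set $\Omega\subset V\setminus\{1\}$, we can thus find $z\neq1$ lying in every admissible subgroup that meets $\Omega$. Choose a representation $\rho_\Omega$ of degree $d$ with $\rho_\Omega(z)\neq1$. Then $K(\rho_\Omega)$ is disjoint from $\Omega$. Let $\rho$ be an ultraproduct of the $\rho_\Omega$ over the directed set of all $\Omega$. For each $x\in V\setminus\{1\}$ and almost all $\Omega$, there is $f\in F$ with $\rho_\Omega(f(x))\neq1$. As $F$ is finite, a single $f$ works for almost all $\Omega$, so $x\notin K(\rho)$. Hence $K(\rho)=1$. This contradicts the preceding paragraph and proves the claim.

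Starting from $V_0=L$, the claim yields $F$-invariant normal subgroups $U_t\neq1$ and $V_t$ of $V_{t-1}$, for $t\geq1$, with $V_t$ infinite and $U_t\cap V_t=1$. For $t<t'$ we have $U_{t'}\leq V_t$, so $U_t$ and $U_{t'}$ commute and intersect trivially. As $L$ is locally finite, each $U_t$ contains a finite $F$-invariant subgroup $A_t\neq1$. The $A_t$ generate an infinite $F$-invariant group. It is the union of its finite normal subgroups $A_1\cdots A_t$, hence an FC-group.
\end{proof}

\begin{proposition}\label{prop:locally finite}
An infinite locally finite group in which $w$ is not a law has an infinite box.
\end{proposition}
\begin{proof}
Suppose that $G$ is a counterexample. Let $\bg$ be a non-solution, and let $F$ be the finite group generated by its entries. By Lemmas~\ref{lem:2-subgroups} and~\ref{lem:series}, there are normal subgroups $K\leq N$ of $G$ such that $K$ is finite and $L=N/K$ is infinite and either locally soluble or residually linear of some degree $d$. All linear sections of $L$ are virtually soluble by Proposition~\ref{prop:linear}. So Theorem~\ref{thm:Zaitsev} or Lemma~\ref{lem:residually linear} provides an infinite FC-subgroup of $L$ that is invariant under conjugation by $F$. Its preimage in $N$ is normalised by $\bg$ and is an FC-group by Lemma~\ref{lem:elementary}~(a). Now Proposition~\ref{prop:FC} gives an infinite box, a contradiction.
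\end{proof}

\noindent It remains to add the groups that are not locally finite. For these we combine Proposition~\ref{prop:FC} with the coset argument used for residually finite groups in \cite{End}. The three conditions below define the classes $V(w)$, $V(w^\#)$ and $V(w^*)$ of \cite[Problem 15.1]{Kou}.

\begin{theorem}\label{thm:infinite}
Let $G$ be an infinite group whose finitely generated subgroups are residually virtually soluble. Then the following are equivalent for every word $w$:
\begin{enumerate}
\item[(1)] $w$ is a law of $G$.
\item[(2)] For all infinite $X_1,\dots,X_n\subset G$, there are $g_i\in X_i$ such that $w$ is a law of $\langle g_1,\dots,g_n\rangle$.
\item[(3)] For all infinite $X_1,\dots,X_n\subset G$, there are $g_i\in X_i$ such that $w(g_1,\dots,g_n)=1$.
\end{enumerate}
This applies in particular if $G$ is locally finite, locally soluble, residually finite, residually soluble or linear.
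\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3). Suppose that $\bg$ is a non-solution. We have to find an infinite box, and by Proposition~\ref{prop:locally finite} we may assume that $G$ is not locally finite. Then the entries of $\bg$ lie in an infinite finitely generated subgroup $H$. Choose a normal subgroup $K$ of $H$ such that $H/K$ is virtually soluble and $w(\bg)\notin K$. If $K$ is infinite, then $g_1K\times\dots\times g_nK$ is an infinite box. If $K$ is finite, then $H$ has an infinite normal FC-subgroup by Lemma~\ref{lem:elementary}, and Proposition~\ref{prop:FC} applies.

For the last assertion, recall that finitely generated linear groups are residually finite by Mal'cev's theorem, see \cite[Chapter 4]{Weh}.
\end{proof}

\begin{thebibliography}{AAMZ}

\bibitem[Abd]{Abd} A.~Abdollahi, \emph{A combinatorial problem in infinite groups}, Bull. Malays. Math. Sci. Soc. \textbf{25} (2002).

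\bibitem[AAMZ]{AAMZ} A.~Abdollahi, A.~Azad, A.~Mohammadi Hassanabadi and M.~Zarrin, \emph{B.~H.~Neumann's question on ensuring commutativity of finite groups}, Bull. Austral. Math. Soc. \textbf{74} (2006).

\bibitem[Asc]{Asc} M.~Aschbacher, \emph{Finite group theory}, 2nd ed., Cambridge University Press, 2000.

\bibitem[BCP]{BCP} L.~Babai, P.~J.~Cameron and P.~P.~P\'alfy, \emph{On the orders of primitive groups with restricted nonabelian composition factors}, J. Algebra \textbf{79} (1982).

\bibitem[DJMN]{DJMN} C.~Delizia, U.~Jezernik, P.~Moravec and C.~Nicotera, \emph{Gaps in probabilities of satisfying some commutator-like identities}, Israel J. Math. \textbf{237} (2020).

\bibitem[Dix]{Dix} J.~D.~Dixon, \emph{Probabilistic group theory}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{24} (2002).

\bibitem[DPSS]{DPSS} J.~D.~Dixon, L.~Pyber, \'A.~Seress and A.~Shalev, \emph{Residual properties of free groups and probabilistic methods}, J. Reine Angew. Math. \textbf{556} (2003).

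\bibitem[End]{End} G.~Endimioni, \emph{On a combinatorial problem in varieties of groups}, Comm. Algebra \textbf{23} (1995).

\bibitem[Erd]{Erd} P.~Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964).

\bibitem[FLP]{FLP} F.~Fumagalli, F.~Leinen and O.~Puglisi, \emph{An upper bound for the nonsolvable length of a finite group in terms of its shortest law}, Proc. Lond. Math. Soc. \textbf{125} (2022).

\bibitem[Kou]{Kou} E.~I.~Khukhro and V.~D.~Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem[LS]{LS} M.~Larsen and A.~Shalev, \emph{Fibers of word maps and some applications}, J. Algebra \textbf{354} (2012).

\bibitem[LMR]{LMR} P.~Longobardi, M.~Maj and A.~H.~Rhemtulla, \emph{Infinite groups in a given variety and Ramsey's theorem}, Comm. Algebra \textbf{20} (1992).

\bibitem[Luc1]{Luc1} A.~Lucchini, \emph{Applying the K\"ov\'ari--S\'os--Tur\'an theorem to a question in group theory}, Comm. Algebra \textbf{48} (2020).

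\bibitem[Luc2]{Luc2} A.~Lucchini, note on the $w_{m,n}$-property of finite groups, arXiv preprint (cited from memory; not used in the proofs).

\bibitem[Neu1]{Neu1} B.~H.~Neumann, \emph{A problem of Paul Erd\H{o}s on groups}, J. Austral. Math. Soc. Ser. A \textbf{21} (1976).

\bibitem[Neu2]{Neu2} B.~H.~Neumann, \emph{Ensuring commutativity of finite groups}, J. Aust. Math. Soc. \textbf{71} (2001).

\bibitem[HN]{HN} H.~Neumann, \emph{Varieties of groups}, Springer, 1967.

\bibitem[Weh]{Weh} B.~A.~F.~Wehrfritz, \emph{Infinite linear groups}, Springer, 1973.

\bibitem[Zai]{Zai} D.~I.~Za\u{\i}tsev, \emph{On solvable subgroups of locally solvable groups}, Soviet Math. Dokl. \textbf{15} (1974).

\end{thebibliography}
\end{document}
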